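\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Circuit-cocircuit intersections]{Gaps in the sizes of circuit-cocircuit intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oxley conjectured that if a circuit and a cocircuit of a matroid meet in exactly $k$ elements, where $k \geq 4$, then some circuit and cocircuit meet in exactly $k-2$ elements. This paper proves that the conjecture fails for $k = 12$, for $k = 13$, and for every $k \geq 50$. Moreover, over every finite field, the distance from $k$ down to the next intersection size can be linear in $k$. This is best possible up to a constant factor. Finally, we show that, in an interval of linear length, every non-empty set of intersection sizes is realized by a connected matroid.
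\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Unexplained notation and terminology are as in Oxley \cite{oxl2}. An {\it intersection} of a matroid $M$ is a non-empty set of the form $C \cap D$, where $C$ is a circuit and $D$ is a cocircuit. We write $S(M)$ for the set of sizes of the intersections of $M$. By orthogonality, $1 \notin S(M)$. It is well known that $M$ is binary if and only if every member of $S(M)$ is even, and Seymour \cite{sey} showed that this holds if and only if $3 \notin S(M)$. In 1984, Oxley \cite{oxl1} proved that $4 \in S(M)$ whenever $S(M)$ has a member exceeding four. He also proposed the following (see \cite{kl,shin}).

\begin{conjecture}\label{conj}
Let $M$ be a matroid and let $k \geq 4$. If $k \in S(M)$, then $k-2 \in S(M)$.
\end{conjecture}

Kingan and Lemos \cite{kl} proved a stronger form of this conjecture for regular matroids, and showed that the stronger form does not extend to binary matroids. For arbitrary matroids, the conjecture holds when $k \leq 7$, the last of these cases being due to Shin \cite{shin}. We know of no earlier counterexample to Conjecture~\ref{conj} itself. Our first theorem provides one for all but finitely many $k$.

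\begin{theorem}\label{false}
Conjecture~\ref{conj} is false for $k = 12$, for $k = 13$, and for every $k \geq 50$. For the even values among these, it is false for binary matroids.
\end{theorem}

One might try to repair the conjecture by allowing a step longer than two, say of bounded length, or of length $o(k)$. Our main result shows that no such repair is possible, even over a fixed finite field.

\begin{theorem}\label{linear}
For every prime power $q$, there is a positive number $\delta$ with the following property. If $k$ is sufficiently large, and $k$ is even when $q = 2$, then there is a connected $GF(q)$-representable matroid $M$ such that $k \in S(M)$ and every other member of $S(M)$ is at most $(1-\delta)k$. One may take $\delta = 1/60$ when $q = 2$, and $\delta = 1/100$ when $q = 3$.
\end{theorem}

For $k \geq 3$, let $\gamma(k)$ be the least integer such that, whenever $k \in S(M)$, there is a member $j$ of $S(M)$ with $k - \gamma(k) \leq j < k$. Conjecture~\ref{conj} would give $\gamma(k) \leq 2$, while an elementary halving argument gives $\gamma(k) \leq k/2$. By the last theorem, it is the elementary bound that has the correct order of magnitude.

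\begin{corollary}\label{order}
For all sufficiently large $k$, we have $k/100 \leq \gamma(k) \leq k/2$.
\end{corollary}

In fact, the members of $S(M)$ that are close to its maximum can be prescribed freely, subject only to the parity condition for binary matroids.

\begin{theorem}\label{prescribed}
For every prime power $q$, there is a positive number $\varepsilon$ such that the following holds for all sufficiently large $n$. Let $R$ be a non-empty set of integers in the interval $((1-\varepsilon)n,n]$, all of which are even when $q = 2$. Then there is a connected $GF(q)$-representable matroid $M$ such that the members of $S(M)$ exceeding $(1-\varepsilon)n$ are precisely the members of $R$.
\end{theorem}

A related minor-based view of connectivity is taken by Gershkoff and Oxley \cite{go}. They replace $U_{1,2}$, the minor that certifies that two elements lie in a common component, by other matroids. They then show that an inductive property of connectivity is lost, by forming parallel connections of several copies of a matroid. The members of $S(M)$ are also certified by minors, the certificates for two and three being $U_{1,2}$ and $U_{2,4}$, and Conjecture~\ref{conj} asserts an inductive property of these certificates. We borrow the gluing strategy of \cite{go} for Theorems~\ref{false} and \ref{prescribed}. The matroids to be glued need a further ingredient, which comes from coding theory.

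Section~\ref{preliminaries} describes how intersections behave in minors and in parallel connections. Section~\ref{self-dual} uses self-dual codes to prove Theorem~\ref{false}. Theorem~\ref{linear} and Corollary~\ref{order} are proved in Section~\ref{representable}. In Section~\ref{sizes}, we prove Theorem~\ref{prescribed} and note what remains open.

\section{Preliminaries}
\label{preliminaries}

For $k \geq 2$, let $\cN_k$ be the class of matroids that have rank and corank $k-1$ and have a $k$-element set that is both a circuit and a cocircuit. Up to isomorphism, $\cN_2 = \{U_{1,2}\}$ and $\cN_3 = \{U_{2,4}\}$. The arguments in the next two lemmas go back to Oxley \cite{oxl1}. We include them for completeness.

\begin{lemma}\label{minors}
Let $M$ be a matroid and let $k \geq 2$.
\begin{enumerate}[label=(\roman*)]
\item If $N$ is a minor of $M$, then $S(N) \subseteq S(M)$.
\item $k \in S(M)$ if and only if $M$ has a minor in $\cN_k$.
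\item If $N \in \cN_k$, then $N$ is connected and $k$ is the largest member of $S(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every circuit of $M \ba e$ is a circuit of $M$ avoiding $e$, and every cocircuit of $M \ba e$ equals $D - e$ for some cocircuit $D$ of $M$. Thus $S(M \ba e) \subseteq S(M)$. Part (i) follows by duality and induction, and it gives one direction of (ii).

For the other direction, let $X = C \cap D$ be a $k$-element intersection. Then $X$ is both a circuit and a cocircuit of $M/(C-X) \ba (D-X)$. Let $N$ be a smallest minor of $M$ in which $X$ is both a circuit and a cocircuit. If $e \in E(N) - \mathrm{cl}_N(X)$, then $N/e$ contradicts the choice of $N$. Hence $X$ spans $N$ and, dually, $X$ spans $N^*$. Thus $N \in \cN_k$.

For (iii), let $X$ be a $k$-element circuit and cocircuit of $N$. The hyperplane $E(N) - X$ has $k-2$ elements and rank $k-2$, so it is independent. Hence $N$ is loopless. As $X$ is a spanning circuit, $N$ is connected. Finally, no circuit of $N$ has more than $r(N) + 1 = k$ elements.
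\end{proof}

Thus Conjecture~\ref{conj} says that every member of $\cN_k$ has a minor in $\cN_{k-2}$.

\begin{lemma}\label{halving}
If $k \in S(M)$ and $k \geq 3$, then $S(M)$ has a member $j$ with $k/2 \leq j < k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{minors}, we may assume that $M \in \cN_k$. Let $X$ be a $k$-element circuit and cocircuit, and take $y$ in $E(M) - X$. The matroid $M|(X \cup y)$ has corank two and has no coloops, so its circuits are the complements of its series classes. One series class is $\{y\}$. Since $y$ is not a loop, $X$ is the union of at least two series classes. One of these, $Z$ say, has at most $k/2$ elements. The circuit $(X - Z) \cup y$ meets the cocircuit $X$ in $k - |Z|$ elements.
\end{proof}

Next, let $M_1, M_2, \ldots, M_m$ be connected matroids, each with at least two elements, whose ground sets pairwise meet in $\{p\}$. Let $M$ be their parallel connection with basepoint $p$. We shall use the following standard facts (see \cite[Section~7.1]{oxl2}). The matroid $M$ is connected, has each $M_i$ as a restriction, and is representable over every field over which all of the $M_i$ are. Its circuits are the circuits of the $M_i$ together with the sets $(C_h \cup C_i) - p$, where $h \neq i$, and $C_h$ and $C_i$ are circuits of $M_h$ and $M_i$ containing $p$. Its cocircuits are the cocircuits of the $M_i$ that avoid $p$ together with the sets $D_1 \cup D_2 \cup \cdots \cup D_m$, where each $D_i$ is a cocircuit of $M_i$ containing $p$.

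\begin{lemma}\label{parallel}
With the above notation, $S(M)$ consists of the members of the sets $S(M_i)$ together with the numbers $|X_h| + |X_i| - 2$, where $h \neq i$, and $X_h$ and $X_i$ are intersections of $M_h$ and $M_i$ containing $p$.
\end{lemma}

\begin{proof}
Let $C \cap D$ be an intersection of $M$. If $C$ is a circuit of some $M_i$, or $D$ is a cocircuit of some $M_i$ that avoids $p$, then $C \cap D$ is an intersection of $M_i$. Otherwise, $C = (C_h \cup C_i) - p$ and $D = D_1 \cup D_2 \cup \cdots \cup D_m$ as above, so
\[
|C \cap D| = |C_h \cap D_h| + |C_i \cap D_i| - 2.
\]
Conversely, each number $|X_h| + |X_i| - 2$ arises in this way because $p$ is in a cocircuit of each of the remaining matroids. Moreover, $S(M_i) \subseteq S(M)$ by Lemma~\ref{minors}.
\end{proof}

A {\it code} of length $n$ over a field $\F$ is a subspace $\cC$ of $\F^n$. The {\it weight} of a vector is the size of its support. Let $M(\cC)$ be the matroid represented by a matrix whose null space is $\cC$. This matroid has rank $n - \dim \cC$. Its circuits are the minimal non-empty supports of members of $\cC$, and its cocircuits are the minimal non-empty supports of members of the orthogonal complement of $\cC$.

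\section{Self-dual matroids}
\label{self-dual}

A binary code is {\it self-dual} if it equals its orthogonal complement, and it is {\it doubly even} if all of its weights are divisible by four. We say that a matroid $M$ is {\it $k$-isolated} if $k \in S(M)$ and every other member of $S(M)$ is at most $k - 4$.

\begin{lemma}\label{doubly even}
Let $\cC$ be a doubly even self-dual binary code of length $2k$ in which every non-zero vector has weight at least eight. If $M(\cC)$ has a $k$-element circuit, then $M(\cC)$ is $k$-isolated.
\end{lemma}

\begin{proof}
The circuits and cocircuits of $M(\cC)$ coincide, so $k \in S(M(\cC))$. As $M(\cC)$ has rank $k$, its circuits have at most $k+1$ elements. All circuit sizes, including $k$, are divisible by four, so each circuit has either $k$ or at most $k-4$ elements. This deals with the intersection of a circuit with itself. If $C$ and $D$ are distinct circuits, then $C \bigtriangleup D$ is the support of a non-zero member of $\cC$. Hence
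\[
2|C \cap D| = |C| + |D| - |C \bigtriangleup D| \leq 2k - 8. \qedhere
\]
\end{proof}

The properties of the two classical codes that appear in the next proof can be found in \cite{ms}.

\begin{proposition}\label{seeds}
There are binary matroids that are $12$-isolated and binary matroids that are $16$-isolated.
\end{proposition}

\begin{proof}
The extended binary Golay code has length $24$ and minimum weight eight. It is doubly even and self-dual, and it has a vector of weight twelve. If the support of this vector is not a circuit, then it is the disjoint union of the supports of two non-zero members of the code, so it has at least sixteen elements; a contradiction. Thus Lemma~\ref{doubly even} applies with $k = 12$.

The Reed--Muller code of order two and length $32$ consists of the polynomial functions of degree at most two on $GF(2)^5$. It is doubly even and self-dual, it has minimum weight eight, and the supports of its vectors of weight eight are the $3$-dimensional affine subspaces. The support $X$ of $z_1z_2 + z_3z_4 + z_5$ has sixteen elements. Suppose $X$ is not a circuit. Then, as above, $X$ is the union of two supports of size eight, so it contains a $3$-dimensional affine subspace $A$. On $X$, we have $z_5 = 1 + z_1z_2 + z_3z_4$. Therefore $A$ projects injectively onto a $3$-dimensional affine subspace $A'$ of $GF(2)^4$ on which $z_1z_2 + z_3z_4$ is an affine function. The linear subspace parallel to $A'$ is then totally isotropic for the bilinear form associated with $z_1z_2 + z_3z_4$. But this form is non-degenerate, so its totally isotropic subspaces have dimension at most two. We conclude that $X$ is a circuit, and Lemma~\ref{doubly even} applies with $k = 16$.
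\end{proof}

In particular, the matroid of the Golay code has an intersection of size twelve and none of size ten. We now glue copies of the two examples together.

\begin{proof}[Proof of Theorem~\ref{false}]
By Proposition~\ref{seeds} and Lemma~\ref{minors}, there are connected binary $k$-isolated matroids for $k = 12$ and $k = 16$. Suppose that $M_1$ and $M_2$ are connected binary matroids, where $M_i$ is $k_i$-isolated and $k_i \geq 12$. Form their parallel connection, choosing the basepoint in a $k_i$-element intersection of each $M_i$. By Lemma~\ref{parallel}, the result is $(k_1 + k_2 - 2)$-isolated. Thus, by induction, there is a connected binary $k$-isolated matroid whenever $k = 2 + 10a + 14b$ for non-negative integers $a$ and $b$ that are not both zero. Every integer exceeding $23$ has the form $5a + 7b$, so these values of $k$ include twelve and all even integers that are at least $50$.

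Now let $M$ be one of these $k$-isolated matroids. Let $M'$ be the parallel connection of $M$ and $U_{2,4}$, where the basepoint is in a $k$-element intersection of $M$. We have $S(U_{2,4}) = \{2,3\}$, and every element of $U_{2,4}$ is in a $3$-element intersection. By Lemma~\ref{parallel}, $k + 1 \in S(M')$, and every member of $S(M')$ other than $k$ and $k+1$ is at most $k - 3$. Hence Conjecture~\ref{conj} also fails for $k+1$.
\end{proof}

\section{Representable matroids}
\label{representable}

In the last section, the gap arose because the large circuits all had the same size and were far apart. To widen the gap, we shall build a matroid on $k$ disjoint pairs in which every large circuit or cocircuit is, apart from at most one element, a transversal of the pairs. These transversals will be indexed by vectors in a code of large minimum weight. The construction is a twisted form of Plotkin's $(u \mid u+v)$ construction (see \cite{ms}), and its simplest instances are spikes. We begin with a special case of a result of Zelinsky \cite{zel}.

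\begin{lemma}\label{two units}
Over every field, each square matrix of even order is the sum of two non-singular matrices.
\end{lemma}

\begin{proof}
After multiplying on the left and right by non-singular matrices, we may assume that the matrix is diagonal. Now apply the identity
\[
\begin{pmatrix} d_1 & 0 \\ 0 & d_2 \end{pmatrix} =
\begin{pmatrix} d_1 & 1 \\ 1 & 0 \end{pmatrix} +
\begin{pmatrix} 0 & -1 \\ -1 & d_2 \end{pmatrix}
\]
to each $2 \times 2$ block on the diagonal.
\end{proof}

For the next two lemmas, let $\F = GF(q)$ and let $k \geq 2$, where $k$ is even when $q = 2$. Fix non-zero elements $c_1, c_2, \ldots, c_k$ of $\F$ whose sum is zero. For example, we may use pairs $1, -1$ together with, when $k$ is odd, one triple $1, \alpha, -1-\alpha$ with $\alpha \notin \{0,-1\}$. Define a non-degenerate symmetric bilinear form on $\F^k$ by
\[
\langle u,v \rangle = \sum_{i=1}^k c_i u_i v_i.
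\]
For a subspace $P$ of $\F^k$, let $P^\perp$ be its orthogonal complement with respect to this form. Let $\one$ be the all-ones vector and let $L$ be its span. Then $L \subseteq L^\perp$.

\begin{lemma}\label{construction}
Let $P$ be a subspace of $\F^k$ of odd dimension $t$ with $L \subseteq P \subseteq L^\perp$. Suppose that every vector in $P - L$ has weight at most $w$, where $w \geq 2$, and that every non-zero vector in $P^\perp$ has weight at least $d$. Then there is an $\F$-representable matroid $M$ such that $k \in S(M)$ and every smaller member of $S(M)$ is at most
\[
\max\{w + 2t,\ k - d + 2\}.
\]
\end{lemma}

\begin{proof}
Since $P \subseteq L^\perp$, the form $\langle \cdot,\cdot \rangle$ induces a bilinear form on the even-dimensional space $P/L$. By Lemma~\ref{two units}, this is the sum of two non-degenerate bilinear forms, which need not be symmetric. On lifting them to $P$, we get bilinear forms $\beta$ and $\beta'$, each having $L$ as both its left and its right radical, such that $\langle v,z \rangle = \beta(v,z) + \beta'(v,z)$ for all $v$ and $z$ in $P$. Define subspaces of $\F^k \times \F^k$ by
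\begin{align*}
\cC &= \{(a,b) : a + b \in P \text{ and } \langle a,z \rangle = \beta(a+b,z) \text{ for all } z \in P\},\\
\cD &= \{(a,b) : a + b \in P \text{ and } \langle z,b \rangle = \beta(z,a+b) \text{ for all } z \in P\}.
\end{align*}
Label the coordinates of $a$ by $x_1, x_2, \ldots, x_k$ and those of $b$ by $y_1, y_2, \ldots, y_k$. We call each set $\{x_i,y_i\}$ a {\it leg}. Let $M = M(\cC)$. First we show the following.

\begin{sublemma}\label{dual}
$M$ has rank and corank $k$, and its cocircuits are the minimal non-empty supports of members of $\cD$.
\end{sublemma}

The map that takes $a$ to the restriction of $\langle a,\cdot \rangle$ to $P$ is onto the dual space of $P$ and has kernel $P^\perp$. Thus, for each $v$ in $P$, the members $(a,b)$ of $\cC$ with $a + b = v$ form an affine space of dimension $k - t$. Hence $\dim \cC = k$. Similarly, $\dim \cD = k$. If $(a,b) \in \cC$ and $(a',b') \in \cD$, then
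\[
\langle a,a' \rangle - \langle b,b' \rangle
= \langle a,a'+b' \rangle - \langle a+b,b' \rangle = 0,
\]
since each of the last two terms equals $\beta(a+b,a'+b')$. Therefore the usual orthogonal complement of $\cC$ is obtained from $\cD$ by multiplying the coordinates $x_i$ and $y_i$ by $c_i$ and $-c_i$, respectively. This does not change supports, so \ref{dual} holds.

\begin{sublemma}\label{X}
$\{x_1, x_2, \ldots, x_k\}$ is both a circuit and a cocircuit of $M$.
\end{sublemma}

A vector $(a,0)$ is in $\cC$ if and only if $a \in P$ and $\beta'(a,z) = 0$ for all $z$ in $P$. It is in $\cD$ if and only if $a \in P$ and $\beta(z,a) = 0$ for all $z$ in $P$. Each of these conditions is equivalent to $a \in L$. Thus \ref{X} holds, so $k \in S(M)$.

As $\one \in P^\perp$, the next statement follows directly from the definitions of $\cC$ and $\cD$.

\begin{sublemma}\label{fibres}
If $a + b \in L$, then $(a,b) \in \cC$ if and only if $a \in P^\perp$. The same is true with $\cD$ in place of $\cC$.
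\end{sublemma}

We use this to describe the large circuits and cocircuits.

\begin{sublemma}\label{large}
Let $Z$ be a circuit or a cocircuit of $M$ with $|Z| > w + 2t$. Then $Z$ is the support of $(a,\one - a)$ for some $a$ in $P^\perp$, and $Z$ contains at most one leg.
\end{sublemma}

Let $(a,b)$ be a vector with support $Z$ that is in $\cC$ or $\cD$, as appropriate, and let $v = a + b$. Suppose $Z$ contains $t+1$ legs. Since $P^\perp$ has codimension $t$, it has a non-zero member $u$ whose support is among the indices of these legs. By \ref{fibres}, $(u,-u) \in \cC \cap \cD$. The minimality of $Z$ now gives $|Z| \leq 2t + 2 \leq w + 2t$; a contradiction. Thus $Z$ contains at most $t$ legs.

If $Z$ has exactly one element of $\{x_i,y_i\}$, then $v_i \neq 0$. Hence $v$ has weight at least $|Z| - 2t$, which exceeds $w$. It follows that $v$ is a non-zero member of $L$ and, after scaling, we may assume that $v = \one$. By \ref{fibres}, $a \in P^\perp$. Moreover, $Z$ meets all $k$ legs while, by \ref{dual}, $|Z| \leq k + 1$. Thus $Z$ contains at most one leg, and \ref{large} holds.

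Now let $C$ be a circuit and $D$ be a cocircuit with $w + 2t < |C \cap D| < k$. By \ref{large}, $C$ and $D$ are the supports of $(a,\one - a)$ and $(a',\one - a')$ for some $a$ and $a'$ in $P^\perp$. If $a = a'$, then $C \cap D$ meets every leg; a contradiction. Thus $a$ and $a'$ agree in at most $k - d$ coordinates. If the leg $\{x_i,y_i\}$ is contained in neither $C$ nor $D$, then $a_i, a_i' \in \{0,1\}$. Such a leg has one element of $C \cap D$ if $a_i = a_i'$, and has none otherwise. Since each of $C$ and $D$ contains at most one leg, the remaining legs together have at most two elements of $C \cap D$. We conclude that $|C \cap D| \leq k - d + 2$.
\end{proof}

A suitable space $P$ can be found by the usual Gilbert--Varshamov argument.

\begin{lemma}\label{random}
Let $\theta$, $\sigma$, and $\delta$ be positive numbers such that
\begin{equation}\label{constants}
\delta \ln\frac{e(q-1)}{\delta} < \sigma \ln q < 2\theta^2
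\qquad\text{and}\qquad
\theta + 2\sigma + \delta < \frac{1}{q}.
\end{equation}
If $k$ is sufficiently large, then there is a subspace $P$ of odd dimension at most $\sigma k + 1$ with $L \subseteq P \subseteq L^\perp$ such that
\begin{enumerate}[label=(\roman*)]
\item every vector in $P - L$ has weight at most $(1 - 1/q + \theta)k$; and
\item every non-zero vector in $P^\perp$ has weight greater than $\delta k + 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the largest even integer not exceeding $\sigma k$. Choose $g_1, g_2, \ldots, g_s$ independently and uniformly from $L^\perp$, and let $P$ be the span of these vectors and $\one$.

By Hoeffding's inequality \cite{hoe}, the probability that a uniformly random member of $\F^k$ has weight exceeding $(1 - 1/q + \theta)k$ is at most $e^{-2\theta^2k}$. As $L^\perp$ has codimension one, the corresponding probability for $L^\perp$ is at most $qe^{-2\theta^2k}$. Fix scalars $\lambda_0, \lambda_1, \ldots, \lambda_s$ with $(\lambda_1, \ldots, \lambda_s) \neq 0$. Then
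\begin{equation}\label{combination}
\lambda_0 \one + \lambda_1 g_1 + \cdots + \lambda_s g_s
\end{equation}
is uniformly distributed on $L^\perp$. Hence, with probability at least $1 - q^{s+2}e^{-2\theta^2k}$, all such combinations have weight at most $(1 - 1/q + \theta)k$. By \eqref{constants}, this probability tends to one as $k$ tends to infinity. When this event occurs, (i) holds. Moreover, as $\theta < 1/q$, none of the combinations \eqref{combination} equals $\one$. Thus $\one, g_1, \ldots, g_s$ are linearly independent, and $P$ has odd dimension $s + 1$.

Now let $h = \lfloor \delta k \rfloor + 2$, and let $u$ be a non-zero vector of weight at most $h$. For large $k$, we have $h < k$, so $u \notin L$. Hence $\langle u,\cdot \rangle$ is a non-zero linear functional on $L^\perp$, so the probability that $u \in P^\perp$ is at most $q^{-s}$. The number of choices for $u$ is at most $(e(q-1)k/h)^h$. Therefore (ii) fails with probability at most
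\[
\exp\left( \Bigl( \delta \ln\frac{e(q-1)}{\delta} - \sigma \ln q + o(1) \Bigr) k \right),
\]
which tends to zero by \eqref{constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
To satisfy \eqref{constants}, take $\theta = 1/(2q)$, then take $\sigma$ sufficiently small, and then take $\delta$ sufficiently small. When $q = 2$, we may instead take $(\theta,\sigma,\delta) = (0.22,1/8,1/60)$. The three terms in the first part of \eqref{constants} are then $0.0849\ldots$, $0.0866\ldots$, and $0.0968$, while $\theta + 2\sigma + \delta < 0.49$. When $q = 3$, we may take $(\theta,\sigma,\delta) = (0.19,1/16,1/100)$. The three terms are then $0.0629\ldots$, $0.0686\ldots$, and $0.0722$, while $\theta + 2\sigma + \delta = 0.325$.

Let $P$ be given by Lemma~\ref{random} and let $t$ be its dimension. Apply Lemma~\ref{construction} with $w = (1 - 1/q + \theta)k$ and $d = \delta k + 2$. Then $k - d + 2 = (1-\delta)k$ and, for large $k$,
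\[
w + 2t \leq (1 - 1/q + \theta + 2\sigma)k + 2 \leq (1-\delta)k.
\]
Thus we get a $GF(q)$-representable matroid $M_0$ such that $k \in S(M_0)$ and every smaller member of $S(M_0)$ is at most $(1-\delta)k$. By Lemma~\ref{minors}, $M_0$ has a minor $M$ in $\cN_k$. This minor is connected, $S(M) \subseteq S(M_0)$, and $k$ is the largest member of $S(M)$. Hence $M$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{order}]
The upper bound is Lemma~\ref{halving}. The lower bound follows from Theorem~\ref{linear} with $q = 3$, which applies to both even and odd values of $k$.
\end{proof}

\section{Prescribed sets of sizes}
\label{sizes}

In a parallel connection, every circuit lies within two of the constituent matroids, however many of these there are. This allows us to realize each desired size by attaching a separate matroid to one common, larger matroid.

\begin{proof}[Proof of Theorem~\ref{prescribed}]
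Take $\delta$ as in Theorem~\ref{linear}. We may assume that $\delta \leq 1/3$. Let $\varepsilon = \delta/4$, so $\varepsilon \leq 1/12$. Choose an even integer $k_0$ with $|k_0 - 2n/3| \leq 1$. For each $r$ in $R$, let $k_r = r - k_0 + 2$. Then
\[
n/4 < k_r \leq n/3 + 3,
\]
and $k_r$ is even when $q = 2$. For each $i$ in $R \cup \{0\}$, let $M_i$ be the matroid given by Theorem~\ref{linear} with $k = k_i$. Let $M$ be the parallel connection of all of these matroids, where the basepoint is chosen in a $k_i$-element intersection of each $M_i$. Then $M$ is connected and $GF(q)$-representable. By Lemma~\ref{parallel}, $S(M)$ contains $k_0 + k_r - 2$, that is, $r$, for all $r$ in $R$.

Now suppose that $j \in S(M)$ and $j > (1-\varepsilon)n$. For large $n$, we have $j > 2n/3 + 4$. Thus $j$ is in none of the sets $S(M_i)$, and $j$ does not arise from two matroids whose indices are both in $R$. By Lemma~\ref{parallel}, $j = j_0 + j_r - 2$ for some $r$ in $R$, where $j_0 \in S(M_0)$ and $j_r \in S(M_r)$. If $j_0 \neq k_0$ or $j_r \neq k_r$, then
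\[
j \leq r - \delta \min\{k_0,k_r\} \leq n - \delta n/4 = (1-\varepsilon)n;
\]
a contradiction. Hence $j = r$, so $j \in R$.
\end{proof}

We close by noting what has not been determined here. The least $k$ for which Conjecture~\ref{conj} fails is at least eight, by \cite{shin}, and is at most twelve, but we do not know its value. Corollary~\ref{order} gives the order of magnitude of $\gamma(k)$ but not the best constant. Finally, our constructions are all over finite fields, and we do not know whether the conjecture holds for real-representable matroids.

\end{document}
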